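\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathfrak D}
\newcommand{\h}{\mathfrak h}
\newcommand{\gk}{\mathfrak k}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\bc}{\mathbf c}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bL}{\mathbf L}
\newcommand{\bR}{\mathbf R}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\jN}{\langle N\rangle}
\newcommand{\me}{m_{\mathrm e}}
\newcommand{\mz}{m_Z}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{hypo}[prop]{Hypothesis}
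\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\begin{document}

\title{Absolutely Continuous Spectrum at All Energies for Weak Interactions with Massive Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Hamiltonian of Barbaroux, Faupin and Guillot for the decay of the $Z^0$ boson into an electron and a positron. At small coupling, and without infrared regularization, we prove that it is unitarily equivalent to the free Hamiltonian up to an additive constant. Above the ground state its spectrum is therefore purely absolutely continuous, at all energies and at all thresholds. The kernels need $s>1/2$ derivatives in each energy variable, and the result is false for $s=1/2$. We also obtain a limiting absorption principle which is uniform in the energy and, for smoother kernels, local decay at the free rate $t^{-3/2}$.
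\end{abstract}

\section{Introduction}

This paper concerns the model introduced by Barbaroux, Faupin and Guillot \cite{BFG} for the weak decay $Z^0\to e^-+e^+$. Its Hamiltonian $H=H_0+gH_I$ acts on the Fock space of electrons, positrons and $Z^0$ bosons, and the interaction carries spatial and ultraviolet cutoffs. Related models are treated in \cite{BG,ABFG,AF} for the bosons $W^\pm$, and in \cite{BFG2} for the decay of $Z^0$ into neutrinos.

Every finite sum of the masses $\me$ and $\mz$ is a threshold of $H_0$, and the difficulty is to show that the interaction produces no singular spectrum near these points. Let $E=\inf\spec(H)$. The main theorem of \cite{BFG} states that the spectrum is purely absolutely continuous in $[E+\me,E+\mz-\delta]$ if $|g|\le g_\delta$. It requires the kernels to vanish at zero momentum in the channels of angular momentum $j=1/2$, which the physical kernels do not. Alvarez and Faupin \cite{AF} later proved asymptotic completeness for the $W^\pm$ model. They also showed that $H-E$ is unitarily equivalent to $H_0$ at small coupling, but under a stronger infrared condition: the kernels must have two square integrable derivatives in the energy variables. Both conditions come from Mourre's theory, which needs at least one such derivative. A physical kernel behaves like the fourth root of the kinetic energy at threshold, so it has fewer than $3/4$ derivatives.

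We remove both the infrared condition and the restriction on the energy. If the kernels have more than half a derivative in each energy variable and $g$ is small, then $H-E$ is unitarily equivalent to $H_0$. This covers the physical interaction with any smooth momentum cutoff. If nothing is assumed on the regularity in the boson momentum, as in \cite{BFG}, we obtain absolute continuity up to $E+\mz-Cg^2$, again without infrared condition. Examples show that neither the exponent $1/2$ nor the power $g^2$ can be improved, and that $g$ has to be small.

The model is recalled in Section \ref{sec:model} and the theorems are stated in Section \ref{sec:results}.

\section{Description of the model}\label{sec:model}

\subsection{The Fock space}

The indices $\nu=1,2,3$ refer to electrons, positrons and bosons. The masses are $m_1=m_2=\me>0$ and $m_3=\mz>\me$, and we abbreviate $m=\me$. The one-particle spaces and energies are
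\[
\h_\nu=L^2(\R_+,\dd p;\gk_\nu),\qquad \omega_\nu(p)=(p^2+m_\nu^2)^{1/2}.
\]
Here $\gk_1=\gk_2$ is the $\ell^2$ space over the Dirac quantum numbers $\gamma=(j,m_j,\kappa_j)$, and $\gk_3=L^2(S^2\times\{-1,0,1\})$. A boson wave function $u(k,\lambda)$ is identified with $p\,u(p\hat k,\lambda)$, where $p=|k|$. We write $\xi_\nu=(p_\nu,\gamma_\nu)$, with $\gamma_3=(\hat k,\lambda)$, and we set $\h=\h_1\oplus\h_2\oplus\h_3$ and $\omega=\omega_1\oplus\omega_2\oplus\omega_3$.

The Hilbert space of the model is
\[
\cH=\mathfrak F_a(\h_1)\otimes\mathfrak F_a(\h_2)\otimes\mathfrak F_s(\h_3),
\]
with vacuum $\Omega$ and total number operator $N$. We put $\jN=N+1$ and denote by $P_\Omega^\perp$ the projection onto $\Omega^\perp$. The annihilation operators of the three species are $b_+$, $b_-$ and $a$, and $b_+$ anticommutes with $b_-$ and $b_-^*$. For $f\in\h_\nu$, the symbol $c(f)$ denotes whichever of them is appropriate, and $c^\sharp$ stands for $c$ or $c^*$. A vector or an operator is called even or odd according to its behavior under the fermionic parity $\Pi=(-1)^{N_++N_-}$. Second quantizations $\Gamma(\cdot)$ and $\dG(\cdot)$ of block diagonal operators on $\h$ are taken species by species.

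Fix an orthonormal basis $(e_i)$ of $\h$ made of real functions, each belonging to one of the $\h_\nu$. We gather all annihilation operators into the map
\[
\bc:\D(N^{1/2})\to\h\otimes\cH,\qquad \bc\psi=\sum_ie_i\otimes c(e_i)\psi .
\]
The component of $\bc\psi$ along $f$ is $c(f)\psi$, and $\dG(B)=\bc^*(B\otimes1)\bc$. Operators on $\h$ or $\cH$ act on $\h\otimes\cH$ without change of notation. Thus $[\bc,X]$ means $\bc X-(1\otimes X)\bc$.

\subsection{The Hamiltonian}

The free Hamiltonian is $H_0=\dG(\omega)\ge mN$. Apart from the simple eigenvalue $0$, its spectrum is $[m,\infty)$ and is purely absolutely continuous. Given a pair $F=(F^{(1)},F^{(2)})$ of kernels in $\h_1\otimes\h_2\otimes\h_3$, let
\begin{equation}\label{eq:HI}
H_I=H_I(F)=\int b_+^*(\xi_1)b_-^*(\xi_2)\big(F^{(1)}a(\xi_3)+F^{(2)}a^*(\xi_3)\big)\,\dd\xi_1\dd\xi_2\dd\xi_3+\mathrm{h.c.},
\end{equation}
and
\[
H=H_0+gH_I,\qquad g\in\R .
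\]
The norm of $F$, in any space, is the sum of the norms of its two components. By Lemma \ref{lem:Ntau} and the Kato--Rellich theorem, $H$ is self-adjoint on $\D(H_0)$ when $|g|\|F\|/m$ is small.

The kernels of \cite{BFG}, which we call \emph{physical}, are
\begin{equation}\label{eq:phys}
F^{(\alpha)}=p_3\,h^{(\alpha)}G^{(\alpha)},\qquad\alpha=1,2 .
\end{equation}
The factor $p_3$ is due to polar coordinates, $G^{(\alpha)}$ is a cutoff, and
\begin{equation}\label{eq:h}
h^{(1)}=\int_{\R^3}f(|x|)\,\overline{\psi_+(\xi_1,x)}\gamma^\mu(g_V'-\gamma_5)\widetilde\psi_-(\xi_2,x)\,\frac{\epsilon_\mu(\xi_3)}{\sqrt{2\omega_3}}\,e^{ik\cdot x}\,\dd x .
\end{equation}
In this formula $f\in C_0^\infty([0,\infty))$, $\psi_+$ and $\widetilde\psi_-$ are the spherical waves of the free Dirac operator, $\epsilon_\mu$ is the polarization vector and $g_V'$ is a real constant. To obtain $h^{(2)}$, one replaces $\epsilon_\mu e^{ik\cdot x}$ by its complex conjugate.

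\section{Main results}\label{sec:results}

Regularity is measured in the kinetic energy $y=\omega_\nu(p)-m_\nu$. Define an isometry $U_\nu:\h_\nu\to L^2(\R;\gk_\nu)$ by
\[
(U_\nu u)(y)=(\omega_\nu(p)/p)^{1/2}u(p)\quad(y>0),\qquad (U_\nu u)(y)=0\quad(y\le0).
\]
Let $\h_\nu^s$ be the space of those $u$ for which $U_\nu u\in H^s(\R;\gk_\nu)$, and let $\|\cdot\|_{s,s'}$ be the norm of the Hilbert tensor product $\h_1^s\otimes\h_2^s\otimes\h_3^{s'}$. We also set $\beta_\nu(p)=m_\nu p/\omega_\nu(p)^2$ and $\mathfrak g_\nu=\beta_\nu H^2(\R_+;\gk_\nu)$, with norm $\|u/\beta_\nu\|_{H^2}$. No boundary condition is imposed on the elements of $H^s(\R_+)$.

\begin{hypo}\label{hyp:1}
$\|F\|_{s,s}<\infty$ for some $s\in(1/2,1]$.
\end{hypo}

\begin{hypo}\label{hyp:2}
$\|F\|_{s,0}<\infty$ for some $s\in(1/2,1]$.
\end{hypo}

\begin{hypo}\label{hyp:3}
$F^{(1)},F^{(2)}\in\mathfrak g_1\otimes\mathfrak g_2\otimes\mathfrak g_3$.
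\end{hypo}

For the physical kernels, none of these hypotheses forces the cutoff to vanish at zero momentum. Write $\mathbb H^{s,s'}=H^s(\R_+;\gk_1)\otimes H^s(\R_+;\gk_2)\otimes H^{s'}(\R_+;\gk_3)$.

\begin{prop}[Physical kernels]\label{prop:phys}
Let $F$ be given by \eqref{eq:phys}, with $G$ compactly supported in $(p_1,p_2,p_3)\in[0,\infty)^3$. Let $1/2<s<3/4$, $n\ge0$ and $G_n=(j_1j_2)^{-n}G$.
\begin{itemize}
\item[(i)] If $G_n\in\mathbb H^{s,s}$, then Hypothesis \ref{hyp:1} holds.
\item[(ii)] If $p_3G_n\in\mathbb H^{s,0}$, then Hypothesis \ref{hyp:2} holds.
\item[(iii)] If $G_n\in\mathbb H^{2,2}$, then Hypothesis \ref{hyp:3} holds.
\end{itemize}
In particular, all three hold if $G^{(\alpha)}=\chi(p_1)\chi(p_2)\chi(p_3)$ with $\chi\in C_0^\infty([0,\infty))$.
\end{prop}

Our main result is the following.

\begin{theo}[Absolutely continuous spectrum and completeness]\label{thm:main}
Assume Hypothesis \ref{hyp:1}. There is $\theta_s>0$, depending only on $s$ and $\me$, such that the following holds if $|g|\|F\|_{s,s}\le\theta_s$. The number $E=\inf\spec(H)$ is a simple eigenvalue,
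\[
\spec(H)=\{E\}\cup[E+\me,\infty),
\]
and the spectrum is purely absolutely continuous in the whole of $[E+\me,\infty)$. Moreover, the wave operators $\mathcal W_\pm:\cH\to\cH$ built on the ground state, defined in \eqref{eq:wave}, are unitary, and
\[
H-E=\mathcal W_\pm H_0\mathcal W_\pm^* .
\]
\end{theo}

\begin{theo}[No regularity in the boson momentum]\label{thm:rough}
Assume Hypothesis \ref{hyp:2} and let $0\le\delta\le\mz$. There is $\theta_s>0$, depending only on $s$ and $\me$, such that if
\begin{equation}\label{eq:rough}
|g|\,\Big\|\Big(\frac{\omega_3}{\omega_3-\mz+\delta}\Big)^{1/2}F\Big\|_{s,0}\le\theta_s,
\end{equation}
then $E$ is a simple eigenvalue and the spectrum of $H$ in $(E,E+\mz-\delta]$ is purely absolutely continuous. In particular, for small $g\ne0$, this holds with $\delta=\theta_s^{-2}\mz\|F\|_{s,0}^2\,g^2$.
\end{theo}

\begin{theo}[Local decay]\label{thm:decay}
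Assume Hypothesis \ref{hyp:3}. Let $S$ be the self-adjoint operator on $\h$ whose quadratic form is the squared norm of $\mathfrak g_1\oplus\mathfrak g_2\oplus\mathfrak g_3$. Let $P^\perp$ be the projection onto the orthogonal complement of the ground state. There is a constant $C$ such that, for $|g|$ small enough and all $t\in\R$,
\[
\big\|(1+\dG(S))^{-1/2}e^{-itH}P^\perp(1+\dG(S))^{-1/2}\big\|\le C(1+|t|)^{-3/2}.
\]
\end{theo}

\begin{prop}[Optimality]\label{prop:sharp}
Each of the following occurs for some compactly supported kernel $F$ which is smooth in $(p_1,p_2)$ and vanishes near $p_1=0$ and near $p_2=0$.
\begin{itemize}
\item[(i)] $\|F\|_{1/2,1/2}<\infty$, and $H$ has an eigenvalue larger than $E+\me$ for a sequence of coupling constants $g_n\to0$.
\item[(ii)] Given $b>2$, Hypothesis \ref{hyp:2} holds and $H$ has an eigenvalue in $(E+\me,E+\mz-|g|^b)$ for all small $g\neq0$.
\item[(iii)] Hypothesis \ref{hyp:1} holds, and $H$ has at least two eigenvalues for all large $|g|$.
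\end{itemize}
\end{prop}

\begin{rema}
\begin{itemize}
\item[1)] Theorem \ref{thm:rough} contains the main theorem of \cite{BFG}, Theorem 3.9 there. Indeed, parts (i) and (ii) of \cite[Hypothesis 3.6]{BFG} ask for compact support and for $1+\varepsilon$ derivatives in $(p_1,p_2)$. This gives $p_3G\in\mathbb H^{s,0}$ with $s=(1+\varepsilon)/2$. Part (iii), the infrared condition, is not used. If $G$ itself belongs to $\mathbb H^{s,0}$, the norm in \eqref{eq:rough} is finite for $\delta=0$.
\item[2)] An extension to arbitrary bounded energy intervals, for kernels which are regular in $k$ and infrared regularized, was anticipated in \cite[Remark 3.10]{BFG}. Theorem \ref{thm:main} gives the whole half-line, with a single bound on $g$.
\item[3)] The proofs use only that the masses are positive and that $H_I$ is a finite sum of monomials with one bosonic factor and two fermionic factors of different species. They therefore apply to the $W^\pm$ model with massive neutrinos. For that model, the unitary equivalence in \cite[Theorem 1.1(i)]{AF} is obtained for form factors vanishing faster than $|p|^{5/2}$ (see Remark 1.2 there), whereas ours need not vanish. On the other hand, the bound on $g$ in \cite{AF} is uniform in the neutrino masses. Ours depends on the smallest mass, and we do not treat massless particles.
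\item[4)] The rate in Theorem \ref{thm:decay} is that of a free particle, and it is attained: if $F^{(2)}=0$, a single electron evolves freely. The rate in \cite[Theorem 5.5]{BFG} is at best $t^{-1/2}$, with a different weight and below the boson mass.
\item[5)] The examples in Proposition \ref{prop:sharp} are kernels in \eqref{eq:HI}. We do not claim that they have the form \eqref{eq:phys}.
\end{itemize}
\end{rema}

The proofs use no conjugate operator. They rest on the pull-through formula, which expresses $\bc(H-z)^{-1}$ through the resolvent of $\omega\otimes1+1\otimes H$. Between weights acting on the first factor, this resolvent is bounded by a one-particle estimate, whatever the spectrum of $H$ may be. One would like to absorb the interaction as in Kato's smooth perturbation theory \cite{Kato}, which Iorio and O'Carroll \cite{IO} applied to weakly coupled $N$-body systems. The obstacle is the term $b_+^*b_-^*a^*$, which polarizes the vacuum. We overcome it with a modified annihilation operator $\bD$, which vanishes on the ground state and whose pull-through formula has a remainder controlled by $\bD$ itself.

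Removing vacuum polarization by a dressing is an old idea \cite{Fr}, and similarity transformations built from the ground state are used for spin systems \cite{Ya}. Our dressing is localized by means of the Fock space partition of unity of Derezi\'nski and G\'erard \cite{DG,Am}, which makes it bounded and close to the identity. For other models, completeness at weak coupling has been derived from integrable time correlations by means of expansions; see \cite{BM,ABM} for Fermi systems and \cite{DK,DGK} for the spin-boson model.

Section \ref{sec:dress} constructs $\bD$. Section \ref{sec:proofs} proves the three theorems, and Section \ref{sec:examples} proves Proposition \ref{prop:sharp}. Appendix \ref{app:phys} contains the proof of Proposition \ref{prop:phys}, Appendix \ref{app:weights} the one-particle estimates, and Appendix \ref{app:Fock} the standard Fock space bounds.

\section{The ground state and the dressed annihilation operator}\label{sec:dress}

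\subsection{Weights and localization of the ground state}

\begin{defi}
A \emph{weight} is an operator $\rho=\rho_1\oplus\rho_2\oplus\rho_3$ on $\h$ with the following properties. It is an injective contraction with dense range, it commutes with complex conjugation, it preserves $\D(\omega)$, and
\begin{equation}\label{eq:weight}
\omega\rho=\rho(\omega+M)\quad\text{on }\D(\omega),\qquad M=M_1\oplus M_2\oplus M_3,\quad\|M\|\le m/4 .
\end{equation}
If $F^{(\alpha)}=(\rho_1\otimes\rho_2\otimes\rho_3)\Phi^{(\alpha)}$ with square integrable $\Phi^{(\alpha)}$, we set $\|F\|_\rho=\|\Phi\|$.
\end{defi}

Examples are given in Appendix \ref{app:weights}. Throughout this section $\rho$ is a fixed weight, and
\[
\theta:=|g|\,\|F\|_\rho/m
\]
is assumed to be smaller than a suitable absolute constant. The letter $C$ denotes absolute constants. We write
\[
w=\rho\rho^*,\qquad N_\rho=\dG(w),\qquad\Theta=(1+\dG(w^{-1}))^{-1/2},\qquad L=H-E .
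\]
Thus $\|N_\rho^{1/2}\psi\|=\|\rho^*\bc\psi\|$. The range of $\Theta$ consists of the $\psi\in\D(N^{1/2})$ such that $\bc\psi\in\Ran(\rho\otimes1)$, and
\begin{equation}\label{eq:Theta}
\|\Theta^{-1}\psi\|^2=\|\psi\|^2+\|\rho^{-1}\bc\psi\|^2 .
\end{equation}
Let $\D_\infty=\bigcap_k\D(N^k)$. Let $\D_{\rm fin}$ be the span of the vectors $c^*(f_1)\cdots c^*(f_n)\Omega$, where $n\ge0$ and each $f_i$ lies in some $\D(\omega_\nu)$. This is a core for $H_0$.

Since $\rho$ and the $e_i$ are real, each monomial of $H_I(F)$ can be written, in normal order, as
\begin{equation}\label{eq:expand}
\sum_{i,j,k}\Phi_{ijk}\,c^\sharp(\rho e_i)c^\sharp(\rho e_j)c^\sharp(\rho e_k),
\end{equation}
where, up to sign and order, the $\Phi_{ijk}$ are the coefficients of some $\Phi^{(\alpha)}$ or of its conjugate. Identities involving such sums are checked for finite sums and extended by continuity in $\Phi$.

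\begin{lem}\label{lem:gs}
The number $E$ is a simple eigenvalue of $H$, it is the only point of $\spec(H)$ below $m/2$, and $|E|\le C\theta m$. It has an eigenvector $\Psi=\Omega+\Gamma(\rho)\zeta$, where $\zeta$ is even, orthogonal to $\Omega$, and
\begin{equation}\label{eq:zeta}
m\|2^N\zeta\|+\|2^NH_0\zeta\|\le C\theta m .
\end{equation}
\end{lem}

\begin{proof}
Lemma \ref{lem:Ntau} gives $\pm gH_I\le C\theta(H_0+m)$. Hence $-C\theta m\le E\le\la\Omega,H\Omega\ra=0$, and the form of $H$ is at least $m/2$ on $\Omega^\perp$. It follows that the spectral subspace of $(-\infty,m/2)$ is one-dimensional and is not orthogonal to $\Omega$. Let $\Psi$ be the ground state with $\la\Omega,\Psi\ra=1$. It is the only vector of $\D(H_0)$ satisfying
\begin{equation}\label{eq:fesh}
\la\Omega,\Psi\ra=1,\qquad P_\Omega^\perp L\Psi=0,
\end{equation}
because the difference $\chi$ of two solutions lies in $\Omega^\perp$ and satisfies $\la\chi,L\chi\ra=0$.

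We have $c^*(\rho f)\Gamma(\rho)=\Gamma(\rho)c^*(f)$ and $c(\rho f)\Gamma(\rho)=\Gamma(\rho)c(\rho^*\rho f)$. With \eqref{eq:weight} and \eqref{eq:expand}, this gives
\[
H\Gamma(\rho)=\Gamma(\rho)\big(H_0+\dG(M)+g\widetilde H_I\big)\quad\text{on }\D(H_0).
\]
Here $\widetilde H_I$ is obtained from $H_I(\Phi)$ by replacing each $c(e_i)$ by $c(\rho^*\rho e_i)$, so its kernels have norm at most $\|F\|_\rho$. The operator $H_I'=2^N\widetilde H_I2^{-N}$ consists of the same monomials, multiplied by $2^{\pm1}$ or $2^{\pm3}$. On $\Omega^\perp\cap\D(H_0)$, consider
\[
A=P_\Omega^\perp\big(H_0+\dG(M)+gH_I'-E\big).
\]
Since $H_0\ge mN\ge m$ on $\Omega^\perp$, Lemma \ref{lem:Ntau} gives
\[
\|(A-H_0)\chi\|\le(\tfrac14+C\theta)\|H_0\chi\|\le\tfrac12\|H_0\chi\| .
\]
So $A$ is invertible and $\|H_0A^{-1}\|\le2$. The vector $\zeta=-g\,2^{-N}A^{-1}H_I'\Omega$ is even and satisfies \eqref{eq:zeta}. By construction,
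\[
P_\Omega^\perp\big(H_0+\dG(M)+g\widetilde H_I-E\big)(\Omega+\zeta)=0 .
\]
Applying $\Gamma(\rho)$, we find that $\Omega+\Gamma(\rho)\zeta$ solves \eqref{eq:fesh}.
\end{proof}

\subsection{Localized operators}

On $\cH\otimes\cH$, let $c_{\rm I}(f)=c(f)\otimes1$. Let $c_{\rm II}(f)=\Pi\otimes c(f)$ for fermions and $c_{\rm II}(f)=1\otimes c(f)$ for bosons. These operators identify $\cH\otimes\cH$ with the Fock space over $\h\oplus\h$. Put $q=(1-w)^{1/2}$, and let $V:\cH\to\cH\otimes\cH$ be the second quantization of the isometry $f\mapsto(\rho^*f,qf)$. It is an isometry which preserves the total number of particles, and
\begin{gather}
c_{\rm I}(f)V=Vc(\rho f),\qquad c_{\rm II}(f)V=Vc(qf),\label{eq:V1}\\
c(f)V^*=V^*\big(c_{\rm I}(\rho^*f)+c_{\rm II}(qf)\big),\qquad Vc(f)=\big(c_{\rm I}(\rho^*f)+c_{\rm II}(qf)\big)V.\label{eq:V2}
\end{gather}

Let $X$ be an operator on $\D_\infty$ such that, for every $k$, $\jN^kX\jN^{-k'}$ is bounded for some $k'$. We define an operator on $\D_\infty$ by
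\[
\Op(X)=V^*(X\otimes1)V .
\]
If $X$ takes its values in $\h\otimes\cH$, we use the same formula with $1\otimes V^*$ in place of $V^*$. Clearly $\|\Op(X)\|\le\|X\|$, $\Op(1)=1$ and $\Op(X)\Omega=\Gamma(\rho)X\Omega$.

\begin{lem}\label{lem:Op}
\begin{itemize}
\item[(i)] $c^*(\rho f)\Op(X)=\Op(c^*(f)X)$ and $\Op(X)c(\rho f)=\Op(Xc(f))$. In particular $H_I(F)=\Op(H_I(\Phi))$.
\item[(ii)] If $X$ is even or odd, then
\[
c(\rho f)\Op(X)=\Op\big(c(\rho^*\rho f)X\pm Xc((1-\rho^*\rho)f)\big),
\]
where the sign is $-$ exactly when $X$ is odd and $f$ is fermionic.
\item[(iii)] If $X$ is even, then $[\bc,\Op(X)]=\rho\Op([\bc,X])$.
\item[(iv)] If $X\Omega=0$, then for $\phi\in\D_\infty$,
\begin{align*}
\|\Op(X)\phi\|&\le\sqrt2\,\|X\jN^{-1/2}\|\,\|N_\rho^{1/2}\phi\|,\\
\|(N_\rho+1)^{-1/2}\Op(X)\phi\|&\le\sqrt2\,\|\jN^{-1/2}X\jN^{-1/2}\|\,\|N_\rho^{1/2}\phi\| .
\end{align*}
\item[(v)] $\|\Op(X)\phi\|\le\sqrt2\,\|X\jN^{1/2}\|\,\|(N_\rho+1)^{-1/2}\phi\|$.
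\end{itemize}
Statements (iv) and (v) also hold when $X$ takes its values in $\h\otimes\cH$.
\end{lem}

\begin{proof}
Part (i) follows from the first identity in \eqref{eq:V1}, its adjoint, and \eqref{eq:expand}.

For (ii), use the first identity in \eqref{eq:V2} and move $c_{\rm II}(q\rho f)$ through $X\otimes1$, which produces the sign. Since $q^2\rho=\rho(1-\rho^*\rho)$, \eqref{eq:V1} gives $c_{\rm II}(q\rho f)V=c_{\rm I}((1-\rho^*\rho)f)V$, and (ii) follows.

If $X$ is even, $c_{\rm II}$ commutes with $X\otimes1$. Then \eqref{eq:V2} gives $[c(f),\Op(X)]=\Op([c(\rho^*f),X])$, which is (iii).

For (iv), note that $V^*(N\otimes1)V=N_\rho$, that $X=XP_\Omega^\perp$, and that $\jN P_\Omega^\perp\le2N$. The first bound is then immediate, and the second follows by pairing with a vector and using $V^*(\jN\otimes1)V=N_\rho+1$.

Finally, for $0<r<1$ we have $V^*(r^N\otimes1)V=\Gamma(1-(1-r)w)\le e^{-(1-r)N_\rho}$. Integration over $r$ gives $V^*(\jN^{-1}\otimes1)V\le2(N_\rho+1)^{-1}$, and this implies (v).
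\end{proof}

\subsection{The dressing transformation}

With $\zeta$ as in Lemma \ref{lem:gs}, set
\[
X_0=|\zeta\ra\la\Omega|,\qquad K=\Op(X_0),\qquad T=1+K .
\]
The operator $X_0$ is even, and $\|\jN^kX_0\jN^k\|\le C_k\theta$ for every $k$. Hence $\|K\|\le C\theta$, $T$ is invertible, and $\|T^{\pm1}\|\le2$. Moreover $T\Omega=\Psi$.

\begin{lem}\label{lem:T}
The operators $T$ and $T^{-1}$ are bounded on $\D(H_0)$. On $\D_{\rm fin}$,
\begin{equation}\label{eq:W}
LT-TH_0=\Op(Y),
\end{equation}
where $Y$ is even, $Y\Omega=0$, and
\begin{equation}\label{eq:Y}
\|\jN^{-1/2}Y\jN^{-1/2}\|+\|[\bc,Y]\jN^{-1/2}\|\le C\theta m .
\end{equation}
\end{lem}

\begin{proof}
The left side of \eqref{eq:W} is $gH_I-E+[H_0,K]+gH_IK-EK$. We compute the third and fourth terms.

\smallskip\noindent\textbf{Step 1.} Since $c(f)X_0^*=0$, parts (iii) and (i) of Lemma \ref{lem:Op} give $[c(f),K^*]=-K^*c(wf)$. Taking adjoints, $Kc^*(f)=c^*(q^2f)K$. For $\phi=c^*(f_1)\cdots c^*(f_n)\Omega\in\D_{\rm fin}$, we obtain
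\begin{equation}\label{eq:K}
K\phi=c^*(q^2f_1)\cdots c^*(q^2f_n)\Gamma(\rho)\zeta .
\end{equation}
The same formula holds with $\zeta$ replaced, on both sides, by any even vector of $\D_\infty$. By \eqref{eq:weight} and its adjoint, $w$ preserves $\D(\omega)$ and $[\omega,w]=\rho(M-M^*)\rho^*$. Together with \eqref{eq:zeta}, this shows that $K\phi\in\D(H_0)$ and
\begin{align*}
[H_0,K]\phi={}&c^*(q^2f_1)\cdots c^*(q^2f_n)\Gamma(\rho)\dG(\omega+M)\zeta\\
&-\sum_{i=1}^nc^*(q^2f_1)\cdots c^*([\omega,w]f_i)\cdots c^*(q^2f_n)\Gamma(\rho)\zeta .
\end{align*}
The last sum equals $\bc^*([\omega,w]\otimes K)\bc\phi$. By \eqref{eq:K} and Lemma \ref{lem:Op}(i), we get $[H_0,K]=\Op(Z_0)$, where
\[
Z_0=|\dG(\omega+M)\zeta\ra\la\Omega|-\bc^*\big((M-M^*)\otimes X_0\big)\bc .
\]
By \eqref{eq:zeta}, $\|\jN^kZ_0\jN^k\|\le C_k\theta m$. In particular $\|[H_0,K]\|\le C\theta m$, so that $K$ preserves $\D(H_0)$ and $\|(H_0+m)K(H_0+m)^{-1}\|\le C\theta$. A Neumann series proves the first assertion.

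\smallskip\noindent\textbf{Step 2.} Multiply $K$ on the left by \eqref{eq:expand}. Apply Lemma \ref{lem:Op}(ii) to the annihilation operators, and then Lemma \ref{lem:Op}(i) to the creation operators. This gives $H_IK=\Op(Z_1)$, where $Z_1$ is a sum of a fixed number of even terms of the form
\[
(\bc^{(a)})^*\,R\;\bc^{(b)}X_0\,\bc^{(d)},\qquad a+b+d=3 .
\]
Here $\bc^{(n)}$ is the $n$-fold iterate of $\bc$, with values in $\h^{\otimes n}\otimes\cH$. It lowers $N$ by $n$ and satisfies $\|\bc^{(n)}\psi\|\le\|N^{n/2}\psi\|$. The operator $R:\h^{\otimes(b+d)}\to\h^{\otimes a}$ has as its kernel some $\Phi^{(\alpha)}$, or its conjugate, acted on by contractions. Hence $\|R\|\le\|F\|_\rho$, and $\|\jN^kgZ_1\jN^k\|\le C_k\theta m$.

\smallskip\noindent\textbf{Step 3.} We have proved \eqref{eq:W} with
\[
Y=gH_I(\Phi)-E+Z_0+gZ_1-EX_0 .
\]
The bounds \eqref{eq:Y} follow from Lemma \ref{lem:Ntau} for the first term, and from the preceding estimates for the others. Finally $\Gamma(\rho)Y\Omega=\Op(Y)\Omega=L\Psi=0$. Since $\Gamma(\rho)$ is injective, $Y\Omega=0$.
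\end{proof}

\subsection{The pull-through formula}

Define the bounded operator $\bB=\Op([\bc,X_0])T^{-1}$ and the \emph{dressed annihilation operator}
\[
\bD=\bc-\rho\bB:\ \D(N^{1/2})\to\h\otimes\cH .
\]
By Lemma \ref{lem:Op}(iii) and continuity,
\begin{equation}\label{eq:DT}
\bD T=T\bc\quad\text{on }\D(N^{1/2}).
\end{equation}
Let $\bL=\omega\otimes1+1\otimes L$, and write $\psi_t=e^{-itL}\psi$.

\begin{prop}\label{prop:key}
\begin{itemize}
\item[(i)] $\bD\Psi=0$, and $\|\Theta P^\perp\psi\|\le C\|\rho^*\bD\psi\|$ for all $\psi\in\D(H)$.
\item[(ii)] $\bD\Theta=\rho\mathbf Q$ for an operator $\mathbf Q$ with $\|\mathbf Q\|\le2$.
\item[(iii)] There is an operator $\bR:\D(H)\to\h\otimes\cH$ satisfying
\begin{equation}\label{eq:R}
\|\bR\psi\|\le C|g|\,\|F\|_\rho\,\|\rho^*\bD\psi\|,
\end{equation}
such that, for $z\notin\R$ and $t\in\R$,
\begin{align}
\bD(L-z)^{-1}\psi&=(\bL-z)^{-1}\big(\bD\psi-\rho\bR(L-z)^{-1}\psi\big),&&\psi\in\D(N^{1/2}),\label{eq:pull}\\
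e^{it\bL}\bD\psi_t&=\bD\psi-i\int_0^te^{iu\bL}\rho\bR\psi_u\,\dd u,&&\psi\in\D(H).\label{eq:duh}
\end{align}
\end{itemize}
\end{prop}

\begin{proof}
We start with two estimates. By \eqref{eq:DT}, for $\phi\in\D(H_0)$,
\begin{equation}\label{eq:Nrho}
\|N_\rho^{1/2}\phi\|=\|T^{-1}\rho^*\bD T\phi\|\le2\|\rho^*\bD T\phi\| .
\end{equation}
Next, Lemma \ref{lem:Op}(v) applies to $X_0$ and to $[\bc,X_0]$. Writing $T^{-1}=1-T^{-1}K$, we deduce
\begin{equation}\label{eq:B}
\|\bB\chi\|\le C\theta\,\|(N_\rho+1)^{-1/2}\chi\| .
\end{equation}

(i) We have $\bD\Psi=T\bc\Omega=0$, so we may assume that $\psi\perp\Psi$. Lemma \ref{lem:Op}(iii) gives $\bc K^\sharp=K^\sharp\bc+\rho\Op([\bc,X_0^\sharp])$, where $K^\sharp$ is $K$ or $K^*$. By \eqref{eq:Theta}, it follows that $\|\Theta^{-1}K^\sharp\Theta\|\le C\theta$. Hence $\|\Theta^{-1}\Psi\|\le2$ and, by duality, $\|\Theta T\chi\|\le2\|\Theta\chi\|$ for all $\chi$.

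Write $\phi=T^{-1}\psi=\alpha\Omega+\phi_1$ with $\phi_1\perp\Omega$, so that $\psi=\alpha\Psi+T\phi_1$. Since $\psi\perp\Psi$ and $\|\Psi\|\ge1$,
\[
|\alpha|\le|\la\Psi,T\phi_1\ra|\le4\|\Theta\phi_1\| .
\]
Therefore $\|\Theta\psi\|\le C\|\Theta\phi_1\|$. For $n\ge1$ and positive numbers $w_1,\dots,w_n$, one has $(1+\sum w_i^{-1})^{-1}\le\sum w_i$. Thus $\|\Theta\phi_1\|\le\|N_\rho^{1/2}\phi\|$, and \eqref{eq:Nrho} concludes the proof of (i).

(ii) Take $\mathbf Q=\rho^{-1}\bc\,\Theta-\bB\Theta$, and use \eqref{eq:Theta} and \eqref{eq:B}.

(iii) Let $\phi\in\D_{\rm fin}$, $\psi=T\phi$ and $W=\Op(Y)$. From \eqref{eq:W}, \eqref{eq:DT} and $\bc H_0\phi=(\omega+H_0)\bc\phi$, we get
\[
\bD L\psi=T\bc H_0\phi+\bD W\phi,\qquad\bL\bD\psi=T\bc H_0\phi+W\bc\phi .
\]
Subtracting and using Lemma \ref{lem:Op}(iii),
\[
\bD L\psi-\bL\bD\psi=\rho\bR\psi,\qquad\text{where}\quad\bR\psi:=\Op([\bc,Y])\phi-\bB W\phi .
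\]
Both $Y$ and $[\bc,Y]$ vanish on $\Omega$. We apply the first bound of Lemma \ref{lem:Op}(iv) to $[\bc,Y]$. We apply the second to $Y$ and combine it with \eqref{eq:B}. In view of \eqref{eq:Y}, this gives
\[
\|\bR\psi\|\le C\theta m\,\|N_\rho^{1/2}\phi\| .
\]
Now \eqref{eq:R} follows from \eqref{eq:Nrho}.

By Lemma \ref{lem:T}, $T\D_{\rm fin}$ is dense in $\D(H)$. So $\bR$ extends to $\D(H)$ with the same bound. By continuity,
\begin{equation}\label{eq:weak}
\la\bD^*v,L\psi\ra=\la\bL v,\bD\psi\ra+\la v,\rho\bR\psi\ra
\end{equation}
for all $\psi\in\D(H)$ and all $v$ in the algebraic tensor product of $\D(\omega)$ and $\D(H)$. These vectors $v$ lie in $\D(\bD^*)$ and form a core for $\bL$, invariant under $e^{-it\bL}$. Replacing $\psi$ by $(L-z)^{-1}\psi$ in \eqref{eq:weak} gives \eqref{eq:pull}. By \eqref{eq:weak} again, the derivative of $\la e^{-it\bL}v,\bD\psi_t\ra$ is $-i\la e^{-it\bL}v,\rho\bR\psi_t\ra$, which gives \eqref{eq:duh}.
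\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:rough} and \ref{thm:decay}}\label{sec:proofs}

\subsection{The limiting absorption principle}

\begin{theo}[Limiting absorption principle]\label{thm:LAP}
There are absolute constants $\theta_0,C>0$ with the following property. Let $\rho$ be a weight, let $\lambda_*\in[0,\infty]$, and put $\Delta=\{z\in\C\setminus\R:\ \mathrm{Re}\,z\le\lambda_*\}$. Suppose that
\[
\Lambda:=\sup_{z\in\Delta}\|\rho^*(\omega-z)^{-1}\rho\|<\infty,\qquad|g|\,\|F\|_\rho\max(m^{-1},\Lambda)\le\theta_0 .
\]
Then
\[
\sup_{z\in\Delta}\|\Theta(H-E-z)^{-1}P^\perp\Theta\|\le C\Lambda,
\]
and the restriction of $H-E$ to $\Ran P^\perp$ has no singular spectrum in $(-\infty,\lambda_*]$.
\end{theo}

\begin{proof}
The weight acts only on the first factor of $\h\otimes\cH$, and $L\ge0$. The spectral theorem for $L$ therefore gives
\begin{equation}\label{eq:LAP0}
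\|\rho^*(\bL-z)^{-1}\rho\|\le\sup_{\lambda\ge0}\|\rho^*(\omega+\lambda-z)^{-1}\rho\|\le\Lambda,\qquad z\in\Delta .
\end{equation}
Let $\chi\in\cH$ and $u=(L-z)^{-1}\Theta\chi\in\D(H)$. By \eqref{eq:pull}, \eqref{eq:R} and Proposition \ref{prop:key}(ii),
\[
\|\rho^*\bD u\|\le2\Lambda\|\chi\|+C\theta_0\|\rho^*\bD u\| .
\]
If $C\theta_0\le1/2$, this yields $\|\rho^*\bD u\|\le4\Lambda\|\chi\|$. The resolvent bound now follows from Proposition \ref{prop:key}(i).

The vectors $P^\perp\Theta\chi$ are dense in $\Ran P^\perp$, and the Borel transforms of their spectral measures are bounded on $\Delta$. These measures are thus absolutely continuous on $(-\infty,\lambda_*)$, see \cite[Section XIII.6]{RS}, and they have no atom at $\lambda_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Take $\rho_1,\rho_2$ from Lemma \ref{lem:sob}, and let
\[
\rho_3=\big((\omega_3-\mz+\delta)/\omega_3\big)^{1/2},\qquad M_3=0 .
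\]
This defines a weight. For $\mathrm{Re}\,z\le\lambda_*:=\mz-\delta$ we have $\|\rho_3(\omega_3-z)^{-1}\rho_3\|\le1/\mz$. Hence $\Lambda\le C_s/m$. Moreover, $|g|\|F\|_\rho$ is bounded by the left side of \eqref{eq:rough} times a constant depending on $s$ and $m$. Lemma \ref{lem:gs} and Theorem \ref{thm:LAP} give the result. The last assertion follows from the inequality $\omega_3/(\omega_3-\mz+\delta)\le\mz/\delta$.
\end{proof}

\subsection{Asymptotic fields}

In this subsection and the next we assume Hypothesis \ref{hyp:1} and take all three $\rho_\nu$ from Lemma \ref{lem:sob}. For $\theta_s$ small enough, the assumptions of Theorem \ref{thm:LAP} hold with $\lambda_*=\infty$. The construction of the wave operators is the usual one \cite{HK,DG,AF}. We include it because our kernels are less regular.

For $f\in\h_\nu$ let $f_t=e^{-it\omega}f$. For $f\in\rho\D(\omega_\nu)$ and $\chi,\psi\in\D(H)$,
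\[
\frac{\dd}{\dd t}\la\chi_t,c^\sharp(f_t)\psi_t\ra=ig\la\chi_t,[H_I,c^\sharp(f_t)]\psi_t\ra .
\]
The commutator is a sum of quadratic monomials. Up to conjugation, their kernels are the partial scalar products of $F^{(\alpha)}$ with $f_t$ or $\overline{f_t}$. By Lemma \ref{lem:Ntau}(i) and \eqref{eq:L1}, the norm $\|[H_I,c^\sharp(f_t)]\jN^{-1/2}\|$ is integrable in $t$. Since $\|\jN^{1/2}\psi_t\|$ is bounded, the limits
\[
c_\pm^\sharp(f)\psi=\lim_{t\to\pm\infty}e^{itL}c^\sharp(f_t)\psi_t,\qquad\psi\in\D(H),
\]
exist in norm. By density they exist for all $f\in\h_\nu$. They are bounded by a constant times $\|f\|\|(L+1)\psi\|$, and
\begin{equation}\label{eq:inter}
e^{-itL}c_\pm^\sharp(f)=c_\pm^\sharp(f_t)e^{-itL} .
\end{equation}
The canonical commutation and anticommutation relations pass to the limit as identities between forms on $\D(H)$. Differentiating \eqref{eq:inter} shows that $c_\pm^\sharp(f)$ preserves $\bigcap_k\D(H^k)$ if $f\in\bigcap_k\D(\omega_\nu^k)$. On this space the relations thus hold as operator identities. Finally $c_\pm(f)\Psi=0$, because $f_t\to0$ weakly and $f\mapsto c(f)\Psi$ is a Hilbert--Schmidt map.

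Consequently, for such $f_1,\dots,f_n$, the formula
\begin{equation}\label{eq:wave}
\mathcal W_\pm\,c^*(f_1)\cdots c^*(f_n)\Omega=\|\Psi\|^{-1}c_\pm^*(f_1)\cdots c_\pm^*(f_n)\Psi
\end{equation}
defines isometries of $\cH$, and $e^{-itL}\mathcal W_\pm=\mathcal W_\pm e^{-itH_0}$.

For $\psi\in\D(H)$, the vectors $e^{it\bL}\bc\psi_t$ are bounded, and their components along $f$ converge to $c_+(f)\psi$. They therefore have a weak limit $\bc_+\psi$ as $t\to+\infty$. The bounded operator $\bc_+(L+1)^{-1}$ intertwines $e^{-itL}$ with $e^{-it\bL}$, and hence also their spectral projections.

\subsection{Asymptotic completeness}

\begin{lem}\label{lem:vac}
If $\psi\in\D(H)$ and $\bc_+\psi=0$, then $\psi\in\C\Psi$.
\end{lem}

\begin{proof}
By \eqref{eq:LAP0}, Lemma \ref{lem:Kato} applies to $\bL$ and $\rho$. Let $\psi\in\D(H)$ be arbitrary. The function $x(t)=\rho^*\bD\psi_t$ is continuous, and by \eqref{eq:duh},
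\begin{equation}\label{eq:volt}
x(t)=\rho^*e^{-it\bL}\bD\psi-i\int_0^t\rho^*e^{-i(t-u)\bL}\rho\,\bR\psi_u\,\dd u .
\end{equation}
On $J=[0,\tau]$ or $J=[-\tau,0]$, Lemma \ref{lem:Kato} and \eqref{eq:R} give
\[
\|x\|_{L^2(J)}\le(2\Lambda)^{1/2}\|\bD\psi\|+\tfrac12\|x\|_{L^2(J)} .
\]
Letting $\tau\to\infty$, we obtain
\begin{equation}\label{eq:smooth}
\|x\|_{L^2(\R)}\le4\Lambda^{1/2}\|\bD\psi\| .
\end{equation}
In particular $t\mapsto\bR\psi_t$ is square integrable. By \eqref{eq:duh} and \eqref{eq:K2}, $e^{it\bL}\bD\psi_t$ converges in norm as $t\to+\infty$.

We claim that the limit is $\bc_+\psi$. For $v\in\h\otimes\cH$, the function $\|\rho^*e^{-it\bL}v\|$ is square integrable and uniformly continuous, so it tends to $0$. As $\bB$ is bounded, $e^{it\bL}\rho\bB\psi_t$ tends weakly to $0$, which proves the claim.

Now apply \eqref{eq:smooth} to $\psi_\tau$. The left side does not depend on $\tau$, so letting $\tau\to+\infty$ gives
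\[
\|x\|_{L^2(\R)}\le4\Lambda^{1/2}\|\bc_+\psi\| .
\]
If $\bc_+\psi=0$, then $x(0)=0$. By Proposition \ref{prop:key}(i), $P^\perp\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The space $\mathcal K=(\Ran\mathcal W_+)^\perp$ reduces $L$. Suppose that $\mathcal K\ne\{0\}$, and let $\lambda$ be the bottom of the spectrum of $L$ on $\mathcal K$. Choose a nonzero $\psi\in\mathcal K$ with spectral support in $[\lambda,\lambda+m/2]$.

If $\chi$ is one of the vectors \eqref{eq:wave} and $f\in\bigcap_k\D(\omega_\nu^k)$, then
\[
\la f\otimes\chi,\bc_+\psi\ra=\la c_+^*(f)\chi,\psi\ra=0 .
\]
Hence $\bc_+\psi\in\h\otimes\mathcal K$, and on this space $\bL\ge\lambda+m$. But by the intertwining property, the spectral support of $\bc_+\psi$ with respect to $\bL$ lies in $[\lambda,\lambda+m/2]$. So $\bc_+\psi=0$, and Lemma \ref{lem:vac} gives $\psi\in\C\Psi\subset\Ran\mathcal W_+$. This is a contradiction.

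Thus $\mathcal W_+$ is unitary, and the same argument applies to $\mathcal W_-$. It follows that $L=\mathcal W_\pm H_0\mathcal W_\pm^*$, and the other assertions are properties of $H_0$.
\end{proof}

\subsection{Local decay}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
We use the weight of Lemma \ref{lem:disp}, and constants may now depend on the masses. Hypothesis \ref{hyp:3} means that $\|F\|_\rho<\infty$. The forms of $S$ and $w^{-1}$ are equivalent, so it suffices to estimate $\Theta e^{-itL}P^\perp\Theta$.

Let $\psi$ be a finite linear combination of vectors $c^*(\rho f_1)\cdots c^*(\rho f_n)\Omega$ with $f_i\in\D(\omega)$. Such vectors belong to $\D(H)$ and form a core for $\Theta^{-1}$. We have $\|\rho^*e^{-it\bL}\rho\|=\|\rho^*e^{-it\omega}\rho\|$. Hence \eqref{eq:volt}, which uses only Proposition \ref{prop:key}, gives for $t\ge0$
\[
\|x(t)\|\le C(1+t)^{-3/2}\|\Theta^{-1}\psi\|+C|g|\|F\|_\rho\int_0^t(1+t-u)^{-3/2}\|x(u)\|\,\dd u .
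\]
The convolution of $(1+t)^{-3/2}$ with itself is $O((1+t)^{-3/2})$. Multiply the inequality by $(1+t)^{3/2}$ and take the supremum over a bounded interval. For small $g$ the last term is absorbed, and we get
\[
\|x(t)\|\le C(1+t)^{-3/2}\|\Theta^{-1}\psi\| .
\]
Negative times are treated in the same way. By Proposition \ref{prop:key}(i), $\|\Theta P^\perp\psi_t\|\le C\|x(t)\|$, which completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:sharp}}\label{sec:examples}

The examples reduce to a Friedrichs model \cite{Fr}. Choose units in which $\mz=1$. Let $u\in\h_1=\h_2$ be real, normalized, smooth and compactly supported in $\{\omega_1>1\}$. Let $U_3v=v_0\otimes e$, where $e\in\gk_3$ is a real unit vector and $v_0\in L^2(\R)$ is real and supported in $[0,1/2]$. Take $F^{(1)}=u\otimes u\otimes v$ and $F^{(2)}=0$, so that
\[
H_I=b_+^*(u)b_-^*(u)a(v)+\mathrm{h.c.}
\]
This operator is $N^{1/2}$-bounded, so $H$ is self-adjoint for all $g$. We have $H\Omega=0$. By Lemma \ref{lem:gs} with $\rho=1$, $E=0$ for small $g$.

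The space $\h_3\oplus(\h_1\otimes\h_2)$ of states with one boson or one pair reduces $H$. For $\lambda\le3/2$, put
\[
\sigma(\lambda)=\la u\otimes u,(\omega_1+\omega_2-\lambda)^{-1}u\otimes u\ra,\qquad\tau(\lambda)=\int\frac{v_0(y)^2}{1+y-\lambda}\,\dd y .
\]
The function $\sigma$ is continuous and positive. If $1+y-\lambda$ does not vanish on the support of $v_0$ and
\begin{equation}\label{eq:BS}
g^2\sigma(\lambda)\tau(\lambda)=1,
\end{equation}
then $\lambda$ is an eigenvalue of $H$. An eigenvector is
\[
(\omega_3-\lambda)^{-1}v\ \oplus\ \big(-g\tau(\lambda)(\omega_1+\omega_2-\lambda)^{-1}u\otimes u\big).
\]

(i) Let $0\ne\chi\in C_0^\infty((0,1))$ be real, let $0<\ell<1$ and $R\ge1$. In polar coordinates on $\R^2$, set
\[
\varphi(r,\vartheta)=\chi\big(R^{-1}\log(\ell/r)\big)\big(1+R^{-1}\cos\vartheta\big).
\]
Computing in the variables $(\log r,\vartheta)$, we find $\|\nabla\varphi\|^2\le C/R$. The restriction $\varphi_0$ of $\varphi$ to the horizontal axis belongs to $C_0^\infty((-\ell,\ell)\setminus\{0\})$. By the Poincar\'e inequality and the trace theorem, $\|\varphi_0\|_{H^{1/2}}^2\le C/R$. On the other hand,
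\[
\int\frac{\varphi_0(y)^2}{y}\,\dd y=\big((1+R^{-1})^2-(1-R^{-1})^2\big)R\|\chi\|^2=4\|\chi\|^2 .
\]
Choose disjoint intervals $I_n=(y_n-\ell_n,y_n+\ell_n)\subset(1/4,1/2)$, $n\ge1$. Taking $R$ large, translating and normalizing, we obtain $v_n\in C_0^\infty(I_n\setminus\{y_n\})$ such that
\[
\|v_n\|_{H^{1/2}}\le2^{-n},\qquad\int\frac{v_n(y)^2}{y-y_n}\,\dd y\ge n+\ell_n^{-1}.
\]
Then $v_0=\sum_{n\ge1}v_n$ belongs to $H^{1/2}$, has $L^2$ norm at most $1$, and vanishes near each $y_n$. The terms other than $v_n$ contribute at least $-\ell_n^{-1}$ to $\tau(1+y_n)$, so $\tau(1+y_n)\ge n$. Hence \eqref{eq:BS} holds at $\lambda=1+y_n$ for some $g_n\to0$.

(ii) Choose $a$ with $1/b<a<1/2$, and let $v_0(y)=y^{-a}$ on $(0,1/2)$. As $\delta\downarrow0$, $\tau(1-\delta)$ is comparable to $\delta^{-2a}$. For every small $g\ne0$, \eqref{eq:BS} therefore has a solution $\lambda=1-\delta$ with $\delta$ comparable to $|g|^{1/a}$. For small $g$ this exceeds $|g|^b$.

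(iii) Take $0\ne v_0\in C_0^\infty((0,1/2))$. The product $\sigma\tau$ is positive at $0$ and tends to $0$ at $-\infty$. For large $|g|$, \eqref{eq:BS} thus has a negative solution, which is an eigenvalue in addition to $0$. \qed

\appendix

\section{Regularity of the physical kernels}\label{app:phys}

\begin{lem}\label{lem:J}
Let $\chi\in C_0^\infty([0,\infty))$ be equal to $1$ near $0$, and let $1/2<s<3/4$. The map $G\mapsto p\chi G$ is bounded from $H^s(\R_+;\gk_\nu)$ to $\h_\nu^s$.
\end{lem}

\begin{proof}
It suffices to treat scalar functions. Let $JG=U_\nu(p\chi G)$, which equals $(p\omega_\nu)^{1/2}\chi G$ for $y>0$. The map $J$ is bounded on $L^2$. For $G\in C_0^\infty((0,\infty))$, Hardy's inequality gives
\[
\|\partial_yJG\|^2=\int\big|\partial_p\big((p\omega_\nu)^{1/2}\chi G\big)\big|^2\frac{\omega_\nu}{p}\,\dd p\le C\int\big(p^{-2}|G|^2+|G'|^2\big)\dd p\le C\|G'\|^2 .
\]
So $J$ is bounded from $H_0^1(\R_+)$ to $H^1(\R)$. For $1/2<s<1$, the interpolation space of order $s$ between $L^2(\R_+)$ and $H_0^1(\R_+)$ is $\{G\in H^s(\R_+):G(0)=0\}$; see \cite[Chapter 1, Section 11]{LM}. Hence $J$ maps this space boundedly into $H^s(\R)$.

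Writing $G=G(0)\chi+(G-G(0)\chi)$, it remains to consider $J\chi$. Since $p^2=y(y+2m_\nu)$, this is the product of $y_+^{1/4}$ with a function in $C_0^\infty(\R)$. Its Fourier transform is $O(|\tau|^{-5/4})$, so it lies in $H^s(\R)$ for $s<3/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:phys}]
Up to constant factors, the upper and lower components of the spherical waves are
\[
\Big(\frac{\omega_1\pm m}{\omega_1}\Big)^{1/2}p\;\mathsf j_\ell(p|x|),\qquad\ell=j\pm\tfrac12,
\]
multiplied by spherical spinors normalized in $L^2(S^2;\C^2)$; see \cite[Section 9.9]{Gr} and \cite[Appendix A]{BFG}. Here $\mathsf j_\ell$ is the spherical Bessel function. Both square roots are smooth on $[0,\infty)$, since $(\omega_1-m)^{1/2}=p(\omega_1+m)^{-1/2}$. Poisson's formula
\[
\mathsf j_\ell(z)=\frac{z^\ell}{2^{\ell+1}\ell!}\int_{-1}^1e^{izt}(1-t^2)^\ell\,\dd t
\]
and Cauchy's estimates show that, on compact sets, each derivative of $\mathsf j_\ell$ decays faster than any power of $\ell$. The polarization vectors are boosts of fixed vectors \cite[Section 5.3]{We}, so they are smooth in $p_3\ge0$, uniformly in $\hat k$.

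We insert these facts in \eqref{eq:h}, and use the compact support of $f$ and the Cauchy--Schwarz inequality on the sphere. This gives $h^{(\alpha)}=p_1p_2\,\sigma^{(\alpha)}$, where every derivative of $(j_1j_2)^n\sigma^{(\alpha)}$ in $(p_1,p_2,p_3)$ is bounded on compact sets, uniformly in $\gamma_1,\gamma_2,\gamma_3$. After a smooth cutoff, multiplication by this function is bounded on $\mathbb H^{0,0}$, $\mathbb H^{1,0}$, $\mathbb H^{1,1}$ and $\mathbb H^{2,2}$ by Leibniz's rule. By interpolation it is bounded on $\mathbb H^{s,0}$ and $\mathbb H^{s,s}$.

Thus $F^{(\alpha)}=p_1p_2p_3\widetilde G^{(\alpha)}$, where $\widetilde G^{(\alpha)}$ is compactly supported and satisfies the same assumption as $G_n^{(\alpha)}$. Parts (i) and (ii) follow by applying Lemma \ref{lem:J} in three, respectively two, variables. Part (iii) holds because $p/\beta_\nu$ is smooth. For the last assertion take $n=2$, and note that there are $2(2j+1)$ channels with a given $j$.
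\end{proof}

\section{Weights and Kato smoothness}\label{app:weights}

\begin{lem}\label{lem:sob}
Let $1/2<s\le1$ and $\eta=m/4$. Let $k_s$ be the probability density on $(0,\infty)$ proportional to $y^{s-1}e^{-y/\eta}$, and put $\rho_\nu u=U_\nu^*(k_s*U_\nu u)$. Then $\rho$ is a weight, and $\rho_\nu$ is an isomorphism from $\h_\nu$ onto $\h_\nu^s$, with bounds depending only on $s$ and $m$. For any Hilbert space $\gk'$, any $u\in\h_\nu$ and any $v\in\h_\nu\otimes\gk'$,
\begin{equation}\label{eq:L1}
\int_\R\big\|\la e^{-it\omega_\nu}\rho_\nu u,\rho_\nu v\ra_{\h_\nu}\big\|_{\gk'}\,\dd t\le\frac{C_s}{m}\|u\|\|v\| .
\end{equation}
In particular, $\|\rho_\nu^*(\omega_\nu-z)^{-1}\rho_\nu\|\le C_s/m$ for all $z\notin\R$.
\end{lem}

\begin{proof}
Convolution with $k_s$ is the Fourier multiplier $(1+i\eta\tau)^{-s}$. This function and its inverse are holomorphic and polynomially bounded in the lower half-plane. By the Paley--Wiener theorem, both multipliers preserve the property of being supported in $[0,\infty)$. So $\rho_\nu$ is a real injective contraction with range $\h_\nu^s$, which is dense. Since $yk_s=s\eta\,k_s*k_1$, the relation \eqref{eq:weight} holds with $M_\nu$ given by convolution with $s\eta k_1$. Its norm is at most $m/4$.

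Let $\hat u$ and $\hat v$ be the unitary Fourier transforms of $U_\nu\rho_\nu u$ and $U_\nu\rho_\nu v$. Up to a phase, $e^{-it\omega_\nu}$ translates $\hat u$ by $t$. The left side of \eqref{eq:L1} is therefore at most $\|\hat u\|_{L^1}\|\hat v\|_{L^1}$. By the Cauchy--Schwarz inequality, this is at most $\|u\|\|v\|\int(1+\eta^2\tau^2)^{-s}\dd\tau$, which proves \eqref{eq:L1}. The resolvent bound follows by Laplace transform.
\end{proof}

\begin{lem}\label{lem:disp}
Let $\eta=m/10$, let $\Sigma u(p)=\eta^{-1}\int_p^\infty e^{(p-p')/\eta}u(p')\,\dd p'$, and put $\rho_\nu=\beta_\nu\Sigma^2$. Then $\rho$ is a weight, $\rho_\nu$ is an isomorphism from $\h_\nu$ onto $\mathfrak g_\nu$, and
\[
\|\rho^*e^{-it\omega}\rho\|\le C(1+|t|)^{-3/2},
\]
with $C$ depending on the masses.
\end{lem}

\begin{proof}
We drop the index $\nu$. The operator $\Sigma$ is a real contraction on $L^2(\R_+)$, and it is the inverse of the isomorphism $1-\eta\partial_p:H^1(\R_+)\to L^2(\R_+)$. Hence $\rho$ is an isomorphism onto $\mathfrak g$, and it is a contraction because $0\le\beta\le1/2$. Since $\omega$ is increasing, $\Sigma$ preserves $\D(\omega)$. Leibniz's rule gives \eqref{eq:weight} with $M=-2\eta\omega'\Sigma+\eta^2\omega''\Sigma^2$, and $\|M\|\le2\eta+\eta^2/m\le m/4$.

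For unit vectors $u_1,u_2$, the function $\varphi(p)=\la\Sigma^2u_1(p),\Sigma^2u_2(p)\ra_{\gk}$ is bounded in $W^{2,1}(\R_+)$. Integrating by parts, with no boundary term, we get
\[
\la\rho u_1,e^{-it\omega}\rho u_2\ra=\int_0^\infty\beta^2\varphi\,e^{-it\omega}\,\dd p=-\frac{im_\nu^2}{t}\int_0^\infty\big(p\omega^{-3}\varphi\big)'e^{-it\omega}\,\dd p .
\]
The function $\omega''$ is bounded below on $[0,1]$, and $\omega'$ is monotone and bounded below on $[1,\infty)$. Van der Corput's lemma thus gives $|\int_0^Pe^{-it\omega}\dd p|\le C|t|^{-1/2}$ for all $P>0$ and $|t|\ge1$. After one more integration by parts, the last integral is bounded by $C|t|^{-1/2}\|(p\omega^{-3}\varphi)''\|_{L^1}\le C|t|^{-1/2}$.
\end{proof}

The next lemma is due to Kato \cite{Kato}.

\begin{lem}\label{lem:Kato}
Let $\bL$ be self-adjoint and $\rho$ bounded, with $\|\rho^*(\bL-z)^{-1}\rho\|\le\Lambda$ for all $z\notin\R$. Let $J=[0,\tau]$ or $[-\tau,0]$. For every square integrable vector-valued function $G$ and every vector $v$,
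\begin{gather}
\Big\|\int_0^t\rho^*e^{-i(t-u)\bL}\rho\,G(u)\,\dd u\Big\|_{L^2(J)}\le\Lambda\|G\|_{L^2(J)},\label{eq:K1}\\
\Big\|\int e^{iu\bL}\rho\,G(u)\,\dd u\Big\|\le(2\Lambda)^{1/2}\|G\|_{L^2},\qquad\|\rho^*e^{-it\bL}v\|_{L^2(\R)}\le(2\Lambda)^{1/2}\|v\| .\label{eq:K2}
\end{gather}
\end{lem}

\begin{proof}
Let $G$ have compact support. The Fourier transform of $1_{\pm t>0}\,e^{-\varepsilon|t|}\rho^*e^{-it\bL}\rho$ is $\mp i\rho^*(\bL-\lambda\mp i\varepsilon)^{-1}\rho$. By Plancherel's theorem, convolution with either kernel has norm at most $\Lambda$ on $L^2$. Letting $\varepsilon\downarrow0$ gives \eqref{eq:K1}. Adding the two convolutions and pairing with $G$ gives the first bound in \eqref{eq:K2}, and the second is its dual.
\end{proof}

\section{Estimates in Fock space}\label{app:Fock}

The following bounds are special cases of the $N_\tau$ estimates of Glimm and Jaffe \cite{GJ}.

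\begin{lem}\label{lem:Ntau}
There is an absolute constant $C$ such that:
\begin{itemize}
\item[(i)] If $Q$ is a quadratic monomial with kernel $R$, in two different species of which at least one is fermionic, then $\|Q\jN^{-1/2}\|\le C\|R\|$.
\item[(ii)] If $Q$ is a monomial with kernel $R$, having one bosonic factor and two fermionic factors of different species, then
\[
\|Q\jN^{-1}\|+\|\jN^{-1/2}Q\jN^{-1/2}\|+\|[\bc,Q]\jN^{-1/2}\|\le C\|R\| .
\]
\end{itemize}
\end{lem}

\begin{proof}
A monomial changes $N$ by a fixed amount. We may therefore move powers of $\jN$ through it, and pass to its adjoint, at the cost of a constant.

In (i), either $Q$ or $Q^*$ has the form $\sum_kb^\sharp(R_k)c(e_k)$, with $b^\sharp$ fermionic and $\sum_k\|R_k\|^2=\|R\|^2$. Since $\|b^\sharp(f)\|=\|f\|$, the Cauchy--Schwarz inequality bounds its action on $\psi$ by $\|R\|\|N^{1/2}\psi\|$.

In (ii), either $Q$ or $Q^*$ has the form $\sum_kQ_ka(e_k)$, where the $Q_k$ are as in (i) and the squared norms of their kernels add up to $\|R\|^2$. Its action on $\psi$ is thus bounded by $C\|R\|\|N\psi\|$, which gives the first two bounds. Finally, each $[c(e_i),Q]$ is either zero or a monomial as in (i), whose kernel is the corresponding slice of $R$. Summing the squares of the bounds over $i$ gives the third.
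\end{proof}

\end{document}
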